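\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dff}{\mathrm{D}}
\newcommand{\wass}{\mathbf{W}}
\newcommand{\nrg}{\mathbf{E}}
\newcommand{\dss}{\mathbf{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Wasserstein contraction for coupled systems]{Wasserstein contraction and uniqueness for coupled systems of nonlinear degenerate drift diffusion equations}
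\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Wasserstein gradient flows for $N$ species on $\R^d$ with porous medium diffusion, $\Lambda$-convex potentials and cross-diffusion of strength $\eps$. Beck, Matthes and Zizza showed that the energy is not geodesically semi-convex for any $\eps>0$, so the standard route to uniqueness and stability is closed.

We prove that the contraction estimate nevertheless survives, up to a prefactor. If $\eps$ is small in terms of a bound on the densities, then any two weak solutions obeying that bound satisfy
\[
\wass(u(t),\tilde u(t))\le(1+K\eps)\,e^{-(\Lambda-K\eps)t}\,\wass(u(0),\tilde u(0)).
\]
In particular, such solutions are unique, in every dimension and in the presence of vacuum. We also construct them for two classes of couplings. The proof deforms the Wasserstein metric by a concave mobility that depends on all species.
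\end{abstract}

\maketitle

\section{Introduction}

This paper concerns uniqueness and stability of solutions $u=(u_1,\dots,u_N)$, with probability densities $u_i$ on $\R^d$, to the system
\begin{equation}\label{eq:eq}
\partial_tu_i=\dv\big(u_i\nabla[F_i'(u_i)+\eps\,\partial_ih(u)+\Phi_i]\big),\qquad i=1,\dots,N.
\end{equation}
The self-diffusion is of porous medium type, the potentials $\Phi_i$ are $\Lambda$-convex, and the coupling $h$ degenerates where a species is absent. Precise hypotheses are given in Section~\ref{sct:hypo}. Formally, \eqref{eq:eq} is the gradient flow of
\[
\nrg(u)=\int_{\R^d}\Big[H(u)+\sum_iu_i\Phi_i\Big]\dd x,\qquad H(u)=\sum_iF_i(u_i)+\eps h(u),
\]
in the product $\wass$ of $N$ copies of the $L^2$-Wasserstein distance.

For $\eps=0$, the energy is $\Lambda$-convex along geodesics, and the distance between two solutions decays like $e^{-\Lambda t}$ \cite{Otto,AGS}. This one estimate contains uniqueness, stability and equilibration. Beck, Matthes and Zizza \cite{BMZ} studied the case $N=2$. They observed that for every $\eps>0$, the energy is not $\lambda$-convex for any $\lambda\in\R$. They then recovered one consequence of contractivity by other means: solutions obtained from minimizing movements converge to equilibrium at a rate $\Lambda-K\eps$. Their method does not compare two transient solutions, and it leaves uniqueness open.

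We show that the contraction estimate itself persists:
\begin{equation}\label{eq:main}
\wass\big(u(t),\tilde u(t)\big)\le(1+K\eps)\,e^{-(\Lambda-K\eps)t}\,\wass\big(u(0),\tilde u(0)\big)
\end{equation}
for bounded weak solutions and small $\eps$. The prefactor cannot be replaced by one, whatever the rate; see Remark~\ref{rmk:prefactor}. Thus two trajectories may separate arbitrarily fast, but only by a relative amount of order $\eps$.

The idea is as follows. In the direction of displacement fields $\xi_i$, the coupling contributes to the Hessian of $\nrg$ terms such as
\[
\eps\int\partial_{ij}h\,(\nabla u_i\cdot\xi_i)(\nabla u_j\cdot\xi_i)\dd x .
\]
These have no sign, and the decoupled energy does not control them. We therefore replace the mobility $u_i$ in the definition of $\wass$ by a \emph{concave} function $\omega_i(u)=u_i(1+O(\eps))$ of \emph{all} densities. Diffusion increases a concave function of the densities at a rate proportional to their squared gradients. Hence the time derivative of the new metric produces Hardy-type terms $|\nabla u_j|^2|\xi_i|^2$ of the good sign, and these absorb the coupling. The deformed metric contracts, and it differs from $\wass$ only by a factor $1+O(\eps)$.

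\subsection{Positioning of our results}
The closest work is \cite{BMZ}. Equilibration under small cross-diffusion has also been proved in \cite{ARSW}, and with nonlocal interaction in \cite{MP}. None of these papers estimates the distance between two transient solutions. Geodesic convexity for systems is available for special structures \cite{LiM,ZM}.

Uniqueness of weak solutions to cross-diffusion systems is known in few cases. They include systems with a particular algebraic structure \cite{CJ} and small perturbations of uniformly parabolic diagonal systems \cite{BBEP,SW}. Weak-strong uniqueness holds more generally \cite{LM,GHJ}, but it presupposes a regular solution. For two species driven by a common pressure and different drifts, uniqueness fails \cite{CJSY,EP}. We know of no earlier uniqueness or Wasserstein stability theorem for \eqref{eq:eq} with $\eps>0$ that allows free boundaries.

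Several tools are borrowed. We use the Eulerian calculus of \cite{OW,DS}. Distances with concave mobility were introduced in \cite{DNS}, and in the scalar case the term generated by concavity appears in \cite{CLSS}. There the mobility is dictated by the equation, whereas here it is a free parameter. Implicit time stepping in entropy variables follows \cite{J}. Deducing uniqueness from a Lipschitz semigroup is a device from conservation laws \cite{Br}, where bounded solution-dependent weights play a similar role.

\subsection{General hypotheses}\label{sct:hypo}
We write $h_{ij}=\partial_{ij}h$ and $P_i(r)=rF_i'(r)-F_i(r)$.
\begin{itemize}
\item \textbf{Potentials:} $\Phi_i\in C^{1,1}(\R^d)$, and there are $\Lambda,M>0$ with
\begin{equation}\label{hyp:Phi}
\Lambda\mathbf 1\le\nabla^2\Phi_i\le M\mathbf 1,\qquad|\nabla\Phi_i-\nabla\Phi_j|\le M .
\end{equation}
\item \textbf{Nonlinearities:} $F_i\in C^\infty(\R_{>0})\cap C^1(\R_{\ge0})$, with $F_i''>0$ and $F_i(0)=F_i'(0)=0$. There are exponents $m_i\ge2$ such that $r^{2-m_i}F_i''(r)$ has a finite positive limit as $r\downarrow0$. McCann's condition holds in the form $P_i(r)\le rP_i'(r)$.
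\item \textbf{Coupling:} $h\in C^\infty(\R_{>0}^N)\cap C^2(\R_{\ge0}^N)$, with $h(0)=0$ and $\dff h(0)=0$. There is an $a\in(0,1]$ such that, on each bounded set,
\begin{equation}\label{hyp:h}
|h_{ii}|\le Cu_i^{m_i-2+a},\qquad|h_{ij}|\le Cu_i^{m_i-1+a}u_j^{m_j-2+a}\quad(i\ne j).
\end{equation}
\end{itemize}
No growth conditions at infinity are imposed.

\begin{example}\label{xmp}
Let $N=2$. If the coupling is $3$-degenerate in the sense of \cite{BMZ}, then $|h_{ij}|\le CF_j''\min\{F_1',F_2'\}^2$ on bounded sets, so \eqref{hyp:h} holds with $a=1/2$. The model case of \cite{BMZ},
\[
F_i(r)=r^{m_i}/m_i,\qquad h(u)=u_1^{p_1}u_2^{p_2}e^{-\lambda(u_1+u_2)},
\]
satisfies our hypotheses on $F_i$ and $h$ whenever $p_i>m_i$, for any $\lambda\in\R$.
\end{example}

By \eqref{hyp:h} and the symmetry of $h_{ij}$, the functions $c_{ij}=u_ih_{ij}/P_j'(u_j)$ extend continuously to $\R^N_{\ge0}$. On bounded sets,
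\begin{equation}\label{eq:cij}
|c_{ii}|\le Cu_i^a,\qquad|c_{ij}|\le Cu_i^{m_i-1+a}u_j^a\quad(i\neq j).
\end{equation}
The flux in \eqref{eq:eq} can then be written as
\begin{equation}\label{eq:flux}
J_i=\nabla P_i(u_i)+\eps\sum_jc_{ij}(u)\nabla P_j(u_j)+u_i\nabla\Phi_i .
\end{equation}

\begin{definition}
A \emph{weak solution on $[0,T]$ bounded by $B$} is a $\wass$-continuous curve $u$ of $N$-tuples of probability densities with finite second moments, such that $u_i\le B$, $P_i(u_i)\in L^2(t_0,T;H^1(\R^d))$ for all $t_0>0$, and $\partial_tu_i=\dv J_i$ in the sense of distributions. A \emph{global} solution is one on every $[0,T]$.
\end{definition}

\subsection{Results}
The main result is the following.

\begin{theorem}\label{thm:main}
For each $B\geq1$ there are $\bar\eps>0$ and $K>0$, with $K\bar\eps<\Lambda$, such that the following holds for $\eps\in[0,\bar\eps]$. Any two weak solutions $u,\tilde u$ on $[0,T]$ that are bounded by $B$ satisfy \eqref{eq:main} for all $t\in[0,T]$. In particular, each initial datum has at most one weak solution bounded by $B$.
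\end{theorem}

Boundedness is not automatic for systems. The second result establishes it for two classes of couplings.

\begin{theorem}\label{thm:exist}
There is a number $k=k(d,m_1,\dots,m_N)$ with the following property. Let $B_0\ge1$, and assume one of the following:
\begin{enumerate}
\item[(a)] for each $i$, $\partial_ih(u)=0$ whenever $u_i\ge B_0$;
\item[(b)] each $F_i$ is a multiple of $r^{m_i}$, and each $u_j^{-k}h_{ij}$ is locally Lipschitz on $\R_{\ge0}^N$.
\end{enumerate}
Then there are $B\geq B_0$ and $\bar\eps>0$ such that, for $\eps\in[0,\bar\eps]$, each initial datum that is bounded by $B_0$ and has finite second moments has exactly one global weak solution bounded by $B$. In case \textup{(a)}, it is the only bounded weak solution.
\end{theorem}

Condition (b) holds for the model case of Example~\ref{xmp} if $p_1,p_2\ge k+3$. Finally, we obtain the long-time behaviour. Let $\dss(u)=\sum_i\int u_i|\nabla(\partial_iH(u)+\Phi_i)|^2\dd x$ be the dissipation, and let $\Lambda_\eps=\Lambda-K\eps$.

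\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thm:main}, let $u$ be a global weak solution bounded by $B$. Then there is exactly one stationary solution $\bar u$ bounded by $B$, and
\[
\wass(u(t),\bar u)\le(1+K\eps)e^{-\Lambda_\eps t}\,\wass(u(0),\bar u),\qquad
\dss(u(t))\le(1+K\eps)^2e^{-2\Lambda_\eps(t-s)}\,\dss(u(s)).
\]
The first bound holds for all $t\ge0$, and the second for a.e.\ $s<t$.
\end{corollary}

\begin{remark}
In three respects we assume more than the convergence theorem of \cite{BMZ}. The degeneracy \eqref{hyp:h} does not follow from $2$-degeneracy. Solutions are bounded, and $\bar\eps$ depends on the bound; uniqueness of unbounded solutions of finite energy remains open. Finally, the relative drifts in \eqref{hyp:Phi} are bounded.

The last condition can be dropped in Theorem~\ref{thm:main} for solutions supported in a fixed ball, with constants depending on its radius. Indeed, replace $\Phi_i-\frac\Lambda2|x|^2$ by its infimal convolution with $L|x|$. For large $L$ this does not change $\Phi_i$ on the ball, and it yields \eqref{hyp:Phi} with a larger $M$.
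\end{remark}

\section{Preliminaries}\label{sct:prelims}

\subsection{Wasserstein distance}
For vector fields $v=(v_1,\dots,v_N)$, write $|v|_u^2=\sum_i\int u_i|v_i|^2\dd x$. We use the following facts from \cite[Chapters 8 and 9]{AGS}. Let $\partial_tu_i+\dv(u_iv_i)=0$ with $|v|_u\in L^1(0,T)$.
\begin{itemize}
\item One has $\wass(u(s),u(t))\le\int_s^t|v|_u$. The metric speed equals $|v|_u$ a.e.\ if each $v_i$ lies in the $L^2(u_i)$-closure of the gradients of test functions.
\item If $z_i\in C_c^\infty(\R^d;\R^d)$, and $u^z$ solves the continuity equations with velocities $z_i$ and datum $u(0)$, then
\begin{equation}\label{eq:stab}
\wass(u(t),u^z(t))\le e^{t\operatorname{Lip}z}\int_0^t|v-z|_u\dd s .
\end{equation}
\end{itemize}
Moreover, the geodesic between two densities bounded by $b$ is bounded by $b$.

\subsection{Truncation of the coupling}
Fix $B\ge1$, and let $\bar B=6Be^{2dM}$. Choose a smooth nondecreasing function $\chi$ with $\chi(r)=r$ on $[0,B]$ that is constant on $[2B,\infty)$. Until the end of Section~\ref{sct:unique}, we replace $h$ by $h(\chi(u_1),\dots,\chi(u_N))$. This does not affect solutions bounded by $B$. Now \eqref{hyp:h} holds globally, $\partial_ih$ is bounded, and
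\begin{equation}\label{eq:sat}
\partial_ih(u)=0\quad\text{if }u_i\ge2B .
\end{equation}
Constants $c,C>0$ may depend on $B$ and on the data in Section~\ref{sct:hypo}, but not on $\eps$. We always assume $\eps\le\bar\eps$, and we decrease $\bar\eps$ finitely many times.

From \eqref{hyp:h} we get $|h_{ij}|\le C(F_i''F_j'')^{1/2}$. Hence
\begin{equation}\label{eq:convex}
\dff^2H\ge\tfrac12\operatorname{diag}\big(F_1''(u_1),\dots,F_N''(u_N)\big),
\end{equation}
so $H$ is non-negative and strictly convex. Also, $h_{ij}/F_j''$ is continuous on $\R^N_{\ge0}$. Thus $\partial_iH$ is a $C^1$-function of the pressures $F_j'(u_j)$, and it vanishes at zero.

\subsection{Properties of weak solutions}
\begin{lemma}\label{lem:energy}
Let $u$ be a weak solution on $[0,T]$ bounded by $\bar B$. Then $F_i'(u_i)\in L^2(0,T;H^1)$, and $J_i=-u_iv_i$ with $v_i=-\nabla(\partial_iH(u)+\Phi_i)$. Moreover, $u\in C([0,T];L^1)$, and
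\begin{equation}\label{eq:energy}
\nrg(u(t))+\int_0^t\dss(u)\dd s=\nrg(u(0)).
\end{equation}
\end{lemma}

\begin{proof}
For $\sigma\in(0,1)$, let $e_\sigma(r)=\int_0^r\log\max\{s,\sigma\}\dd s$. Since $|e_\sigma(r)|\le r(1+|\log r|)$, the integral of $e_\sigma(u_i)$ is bounded in terms of $\bar B$ and the second moment. Test the $i$-th equation on $(t_0,T)$ with $\log(\max\{u_i,\sigma\}/\sigma)$, which is a Lipschitz function of $P_i(u_i)$. On $\{u_i>\sigma\}$, \eqref{eq:cij} gives
\[
\frac{\nabla u_i}{u_i}\cdot J_i\ge\frac12F_i''|\nabla u_i|^2-C\eps^2\sum_j|\nabla P_j(u_j)|^2+\nabla u_i\cdot\nabla\Phi_i .
\]
The spatial integral of the last term over this set is $-\int(u_i-\sigma)_+\Delta\Phi_i\ge-dM$. Sum over $i$ and let $\sigma\downarrow0$. Since $|\nabla P_j|^2\le C|\nabla F_j'|^2\le CF_j''|\nabla u_j|^2$, the middle term can be absorbed. This bounds $\nabla F_i'(u_i)$ in $L^2$, uniformly in $t_0$.

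Consequently $\partial_iH(u)\in L^2(0,T;H^1)$, $J_i=-u_iv_i$ and $\partial_tu_i\in L^2(0,T;H^{-1})$. The chain rule for convex functionals \cite[Lemme 3.3]{Bz} yields \eqref{eq:energy}. In particular, $t\mapsto\int H(u(t))$ is continuous. Together with weak continuity and strict convexity of $H$, this gives continuity in $L^1$.
\end{proof}

Next we show that a regular datum determines the solution to first order.

\begin{lemma}\label{lem:tangent}
Let $u,\tilde u$ be weak solutions bounded by $\bar B$ with the same datum $\nu$, and assume $F_i'(\nu_i)\in H^1$ for all $i$. Then $\wass(u(s),\tilde u(s))=o(s)$ as $s\downarrow0$. Moreover,
\begin{equation}\label{eq:dom}
\wass(u(s),\tilde u(s))\le C's\Big(1+\sum_i\|\nabla F_i'(\nu_i)\|_{L^2}\Big),
\end{equation}
where $C'$ depends additionally on an upper bound for $\nrg(\nu)$.
\end{lemma}

\begin{proof}
Let $\mu_i^0=\partial_iH(\nu)+\Phi_i$ and $v_i^0=-\nabla\mu_i^0$. By \eqref{eq:energy}, the convexity of $H$, and the equation tested with $\mu^0_i$,
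\[
\int_0^s|v|_u^2\dd t\le\sum_i\int\mu_i^0\,(\nu_i-u_i(s))\dd x=\int_0^s\sum_i\int u_i\,v_i\cdot v_i^0\dd x\dd t .
\]
Therefore
\begin{equation}\label{eq:speed}
\int_0^s|v|_u^2\dd t\le\int_0^s|v^0|_u^2\dd t .
\end{equation}
The field $v^0$ is an $L^2$-field plus a field of linear growth. The densities $u_i$ are bounded, and the energy controls their second moments. So \eqref{eq:speed}, used for both solutions, implies \eqref{eq:dom}. Since $u(t)\to\nu$ in $L^1$ and in $\wass$, it also gives
\[
\limsup_{s\downarrow0}\frac1s\int_0^s|v|_u^2\dd t\le|v^0|_\nu^2 .
\]
For small $\eps$, \eqref{eq:flux} can be solved for the gradients $\nabla P_j(u_j)$. Hence $\frac1s\int_0^s\|\nabla P_j(u_j)\|_{L^2}^2\dd t$ stays bounded. Put $u^s(t)=u(st)$ for $t\in(0,1)$. Then $\nabla P_j(u^s_j)\rightharpoonup\nabla P_j(\nu_j)$ in $L^2((0,1)\times\R^d)$, while $c_{ij}(u^s)\to c_{ij}(\nu)$ boundedly in measure. Thus the time average of $u_iv_i$ over $(0,s)$ converges to $\nu_iv_i^0$ in distributions. Expanding the square, we find
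\begin{equation}\label{eq:tangent}
\limsup_{s\downarrow0}\frac1s\int_0^s|v-z|_u^2\dd t\le|v^0-z|_\nu^2\qquad\text{for all }z\in C_c^\infty .
\end{equation}
The same holds for $\tilde u$. By \eqref{eq:stab}, $\limsup_{s\downarrow0}s^{-1}\wass(u(s),\tilde u(s))\le2|v^0-z|_\nu$, and the right-hand side can be made arbitrarily small.
\end{proof}

\section{A deformed Wasserstein metric}\label{sct:metric}

In this section and the next, $\Omega$ is a ball centered at the origin, with outer normal $n$. We take the $\Phi_i$ to be smooth, with $\partial_n\Phi_i\ge0$ on $\partial\Omega$. The latter holds for all large balls. For $\delta\in(0,1]$, set
\[
H^\delta(u)=H(u)+\delta\sum_iu_i\log u_i,\qquad\mu_i=\partial_iH^\delta(u)+\Phi_i,\qquad\mathcal N_i(u)=\dv(u_i\nabla\mu_i).
\]
The linearization of $\mathcal N$ at $u$ is
\[
\mathcal L_iw=\dv(w_i\nabla\mu_i+u_i\nabla\dot\mu_i),\qquad\dot\mu=\dff^2H^\delta(u)\,w .
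\]
Given positive mobilities $\omega_i(u)$, define for $w$ with $\int_\Omega w_i=0$ for all $i$
\begin{equation}\label{eq:norm}
\|w\|_u^2=\sum_i\sup_{\phi_i}\int_\Omega\big(2\phi_iw_i-\omega_i(u)|\nabla\phi_i|^2\big)\dd x .
\end{equation}
The suprema are attained at the solutions of
\begin{equation}\label{eq:phi}
-\dv(\omega_i(u)\nabla\phi_i)=w_i\ \text{ in }\Omega,\qquad\partial_n\phi_i=0\ \text{ on }\partial\Omega,
\end{equation}
and then $\|w\|_u^2=\sum_i\int\omega_i|\nabla\phi_i|^2$. The choice $\omega_i=u_i$ gives the Wasserstein norm, which we denote by $\|w\|_{u,0}$.

\begin{proposition}\label{prp:core}
There is a constant $K_0$ such that, for each $\eps\in[0,\bar\eps]$, there are concave functions $\omega_i$ on $[0,\bar B]^N$ with
\begin{equation}\label{eq:equiv}
(1+K_0\eps)^{-1}u_i\le\omega_i(u)\le u_i
\end{equation}
and with the following property. Let $u,w\in C^{2,1/2}(\overline\Omega)^N$ satisfy $0<u_i\le\bar B$, $\int w_i=0$, and $\partial_n\mu_i=\partial_n\dot\mu_i=0$ on $\partial\Omega$. Then, with $\phi$ from \eqref{eq:phi},
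\begin{equation}\label{eq:core}
\cQ:=\sum_i\int_\Omega\Big(-\phi_i\,\mathcal L_iw+\frac12\,\dff\omega_i(u)\cdot\mathcal N(u)\,|\nabla\phi_i|^2\Big)\dd x\ge(\Lambda-K_0\eps)\|w\|_u^2 .
\end{equation}
Neither $\bar\eps$ nor $K_0$ depends on $\Omega$ or $\delta$.
\end{proposition}

Formally, $\cQ=-\frac12\frac{\mathrm d}{\mathrm dt}\|w\|_u^2$ along $\partial_tu=\mathcal N(u)$ and $\partial_tw=\mathcal Lw$. The rest of this section contains the proof.

\subsection{Choice of the mobility}
Let $b_j=m_j-1+a>1$. With a large constant $A$ and a small $\eta\geq0$, define
\begin{equation}\label{eq:omega}
\omega_i=u_i-\eta g_i,\qquad g_i(u)=Au_i^{1+a}+u_i^{m_i+a}\sum_{j\ne i}u_j^{b_j}.
\end{equation}
Indices after a comma denote derivatives with respect to the densities. Put $\xi_i=\nabla\phi_i$ and
\[
\kappa_i=P_i'(u_i)+\delta,\qquad\sigma_i=u_i^{(m_i+a)/2},\qquad\ell_i=|\nabla u_i|/u_i .
\]
Then $cu_i^{m_i-1}\le\kappa_i\le C$. All terms will be measured by the non-negative quantities $X_i,Y_i,Z_i$ given by
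\[
X_i^2=\kappa_iu_i|\dff\xi_i|^2,\qquad Y_i^2=\kappa_iu_i^{1+a}\ell_i^2|\xi_i|^2,\qquad Z_i^2=\sigma_i^2\sum_{j\ne i}u_j^{2b_j-a}\ell_j^2|\xi_i|^2 .
\]
Let $R_i=X_i+Y_i+Z_i$. The lower bound on $\kappa_i$ gives
\begin{equation}\label{eq:XYZ}
\sigma_i|\dff\xi_i|\le CX_i,\qquad\sigma_i\ell_i|\xi_i|\le CY_i,\qquad\sigma_iu_j^{b_j}\ell_j|\xi_i|\le CZ_i\quad(j\ne i).
\end{equation}
In particular,
\begin{equation}\label{eq:G}
G_i:=|\dff\xi_i|+\ell_i|\xi_i|+\sum_{j\ne i}u_j^{b_j}\ell_j|\xi_i|\quad\text{satisfies}\quad\sigma_iG_i\le CR_i .
\end{equation}

\begin{lemma}\label{lem:hardy}
If $A$ is large enough, then $g_i$ is convex on $[0,\bar B]^N$, and
\begin{equation}\label{eq:hardy}
\sum_{j,l}\kappa_j\,g_{i,jl}\,\nabla u_j\cdot\nabla u_l\,|\xi_i|^2\ge c\,(Y_i^2+Z_i^2).
\end{equation}
\end{lemma}

\begin{proof}
For $j\ne i$, we have
\[
g_{i,ii}\ge Aa\,u_i^{a-1},\qquad g_{i,jj}=b_j(b_j-1)\sigma_i^2u_j^{b_j-2},\qquad g_{i,ij}=(m_i+a)b_j\,\sigma_i^2u_i^{-1}u_j^{b_j-1}.
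\]
All other mixed derivatives vanish. Since $g_{i,ij}^2/g_{i,jj}\le Cu_i^{m_i+a-2}\le Cu_i^{a-1}$ with $C$ independent of $A$, the Hessian of $g_i$ is non-negative for large $A$.

In \eqref{eq:hardy}, the diagonal terms are at least $AaY_i^2+cZ_i^2$, because $b_j+m_j-1=2b_j-a$. By \eqref{eq:XYZ}, the mixed terms are bounded by
\[
C\sum_{j\ne i}\sigma_i^2u_j^{b_j}\ell_i\ell_j|\xi_i|^2\le CY_iZ_i .
\]
Again $c$ and $C$ do not depend on $A$, so Young's inequality finishes the proof.
\end{proof}

We fix such an $A$. Then $0\le g_i\le Cu_i$, so $u_i/2\le\omega_i\le u_i$ for small $\eta$. Put $L_i=\dv(u_i\xi_i)$ and $L_i^\omega=\dv(\omega_i\xi_i)=-w_i$. Differentiating \eqref{eq:omega}, we obtain for $j\neq i$
\begin{equation}\label{eq:ombounds}
|L_i|+|L_i^\omega|\le Cu_iG_i,\qquad|\nabla(\omega_{i,i}|\xi_i|^2)|\le C|\xi_i|G_i,\qquad u_j|\nabla(\omega_{i,j}|\xi_i|^2)|\le C\eta\,\sigma_i^2|\xi_i|G_i .
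\end{equation}

\subsection{Proof of the core inequality}
We integrate by parts in \eqref{eq:core}. Since $\xi_i\cdot n=\partial_n\mu_i=\partial_n\dot\mu_i=0$, no boundary terms arise, and
\begin{equation}\label{eq:Q}
\cQ=\sum_i\int\Big[L_i\sum_j\partial_{ij}H^\delta\,L_j^\omega-L_i^\omega\,\nabla\mu_i\cdot\xi_i-\frac12\sum_ju_j\nabla\mu_j\cdot\nabla(\omega_{i,j}|\xi_i|^2)\Big]\dd x .
\end{equation}
For fixed $u$ and $\xi$, this is linear in $(H^\delta,\Phi)$. Accordingly we split $\cQ=\cQ_1+\eps\cQ_2+\cQ_3$ into the contributions of self-diffusion, coupling and potentials.

\emph{Self-diffusion.} Since $L_i-\nabla u_i\cdot\xi_i=u_i\dv\xi_i$,
\[
\cQ_1=\sum_i\int\Big[\kappa_i\dv\xi_i\,\dv(\omega_i\xi_i)-\frac12\sum_j\kappa_j\nabla u_j\cdot\nabla(\omega_{i,j}|\xi_i|^2)\Big]\dd x .
\]
This expression is linear in $\omega_i=u_i-\eta g_i$. Let $P^\delta_i=P_i(u_i)+\delta u_i$. The part coming from $u_i$ is
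\begin{multline*}
\int\big[\kappa_iu_i(\dv\xi_i)^2+\nabla P_i^\delta\cdot(\xi_i\dv\xi_i-\dff\xi_i\,\xi_i)\big]\dd x\\
=\int\big[(\kappa_iu_i-P_i^\delta)(\dv\xi_i)^2+P_i^\delta|\dff\xi_i|^2\big]\dd x-\int_{\partial\Omega}P_i^\delta\,n\cdot\dff\xi_i\,\xi_i ,
\end{multline*}
where we used that $\dff\xi_i$ is symmetric. As $\xi_i$ is tangent to the sphere $\partial\Omega$, we have $n\cdot\dff\xi_i\,\xi_i\le0$. McCann's condition gives $\kappa_iu_i\ge P_i^\delta$, and also $P_i^\delta\ge c\kappa_iu_i$. So this part is at least $c\int X_i^2$.

The part coming from $-\eta g_i$ is $\eta$ times the integral of
\[
\frac12\sum_{j,l}\kappa_jg_{i,jl}\nabla u_j\cdot\nabla u_l|\xi_i|^2+\sum_j\kappa_jg_{i,j}\nabla u_j\cdot\dff\xi_i\,\xi_i-\kappa_i\dv\xi_i\,\dv(g_i\xi_i).
\]
The first sum is covered by \eqref{eq:hardy}. For the others, note that $g_i+u_ig_{i,i}\le Cu_i^{1+a}$ and $u_jg_{i,j}\le C\sigma_i^2u_j^{b_j}$ for $j\ne i$. They are therefore bounded by
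\[
C\kappa_iu_i^{1+a}|\dff\xi_i|\big(|\dff\xi_i|+\ell_i|\xi_i|\big)+C\sigma_i^2|\dff\xi_i|\sum_{j\ne i}u_j^{b_j}\ell_j|\xi_i|\le CX_iR_i .
\]
In summary,
\begin{equation}\label{eq:Q1}
\cQ_1\ge\sum_i\int\big[cX_i^2+c\eta(Y_i^2+Z_i^2)-C\eta X_iR_i\big]\dd x .
\end{equation}

\emph{Coupling.} The term $\cQ_2$ is \eqref{eq:Q} with $h_{ij}$ in place of $\partial_{ij}H^\delta$, and $\partial_ih$ in place of $\mu_i$. Hypothesis \eqref{hyp:h} and $m_j\geq2$ give, for all $i$ and $j$,
\[
u_iu_j|h_{ij}|\le C\sigma_i\sigma_j,\qquad u_i|\nabla\partial_ih|\,|\xi_i|\le C\sigma_i^2G_i,\qquad|\nabla\partial_jh|\,|\xi_i|\le CG_i .
\]
We combine these bounds with \eqref{eq:ombounds}. The first one handles the first term of \eqref{eq:Q}. The second handles the middle term and the summand $j=i$ of the last term. The third handles the summands $j\neq i$. By \eqref{eq:G},
\begin{equation}\label{eq:Q2}
|\cQ_2|\le C\sum_i\int\sigma_i^2G_i^2\dd x\le C\sum_i\int R_i^2\dd x .
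\end{equation}

\emph{Potentials.} Here
\[
\cQ_3=\sum_i\int\Big[\omega_i\,\xi_i\cdot\nabla^2\Phi_i\,\xi_i+\frac12\omega_i\nabla\Phi_i\cdot\nabla|\xi_i|^2-\frac12\sum_ju_j\nabla\Phi_j\cdot\nabla(\omega_{i,j}|\xi_i|^2)\Big]\dd x .
\]
In the last sum, replace $\nabla\Phi_j$ by $\nabla\Phi_i$. By \eqref{hyp:Phi} and \eqref{eq:ombounds}, the pointwise error is at most $C\eta\sigma_i^2|\xi_i|G_i\le C\eta\sqrt{\omega_i}\,|\xi_i|R_i$. After the replacement, the last two terms add up to $\frac12\nabla\Phi_i\cdot\nabla(\Gamma_i|\xi_i|^2)$, where
\[
\Gamma_i=\omega_i-\sum_ju_j\omega_{i,j}=\eta\,(u\cdot\dff g_i-g_i)\in[0,C\eta\,\omega_i].
\]
Integrate this by parts. The boundary term is non-negative because $\partial_n\Phi_i\ge0$, and $\Delta\Phi_i\le dM$. Hence
\begin{equation}\label{eq:Q3}
\cQ_3\ge(\Lambda-C\eta)\|w\|_u^2-C\eta\sum_i\int\sqrt{\omega_i}\,|\xi_i|R_i\dd x .
\end{equation}

\emph{Conclusion.} Add \eqref{eq:Q1}, \eqref{eq:Q2} and \eqref{eq:Q3}, and apply Young's inequality. For $\eta$ below a fixed $\eta_0$, we get
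\[
\cQ\ge(\Lambda-C\eta)\|w\|_u^2+(c\eta-C\eps)\sum_i\int R_i^2\dd x .
\]
Choose $\eta=(C/c)\,\eps$, which is admissible for small $\bar\eps$. This proves \eqref{eq:equiv} and \eqref{eq:core}. \qed

\section{Time-discrete approximation}\label{sct:discrete}

From now on, let $K_0\bar\eps\le\min\{1,\Lambda/4\}$ and $\lambda=\Lambda-K_0\eps$. For $s\in[0,1]$, let $\cD_s$ be the set of $N$-tuples of probability densities on $\R^d$ that have finite second moments and are bounded by $2Be^{2dMs}$. The goal of this section is to construct a Lipschitz semigroup for the truncated system.

\begin{proposition}\label{prp:semigroup}
For $\nu\in\cD_s$ and $0\le t\le1-s$ there is $S_t\nu\in\cD_{s+t}$ such that:
\begin{enumerate}
\item $t\mapsto S_t\nu$ is a weak solution with datum $\nu$;
\item $S_tS_{t'}\nu=S_{t+t'}\nu$ if $t+t'\le1-s$;
\item $\wass(S_t\nu,S_t\tilde\nu)\le(1+K_0\eps)e^{-\lambda t}\,\wass(\nu,\tilde\nu)$ for $\nu,\tilde\nu\in\cD_s$.
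\end{enumerate}
\end{proposition}

We use the implicit Euler scheme
\begin{equation}\label{eq:euler}
u_i-\tau\dv(u_i\nabla\mu_i)=\hat u_i\ \text{ in }\Omega,\qquad\partial_n\mu_i=0\ \text{ on }\partial\Omega,
\end{equation}
with $0<\tau\le1/(2dM)$. It has two advantages. It is diagonal in the unknowns $\mu_i$, so scalar elliptic theory yields classical solutions. And, because the $\omega_i$ are concave, it inherits the contraction from Proposition~\ref{prp:core}.

\subsection{A single step}
Let $\mathcal K=\{\hat u\in C^{0,1/2}(\overline\Omega)^N:0<\hat u_i<\bar B/2\text{ on }\overline\Omega\}$.

\begin{lemma}\label{lem:step}
There is a $C^1$-map $\mathcal J\colon\mathcal K\to C^{2,1/2}(\overline\Omega)^N$ such that $u=\mathcal J\hat u$ is a positive solution of \eqref{eq:euler}, and
\begin{equation}\label{eq:max}
\max u_i\le\max\{2B,\,e^{2dM\tau}\max\hat u_i\}.
\end{equation}
If $\int\hat w_i=0$ for all $i$, then $w=\dff\mathcal J(\hat u)\hat w$ satisfies
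\begin{equation}\label{eq:onestep}
(1+2\tau\lambda)\|w\|_u^2\le\|\hat w\|_{\hat u}^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:convex} and the boundedness of $\dff h$, the map $\dff H^\delta$ is a diffeomorphism from $\R^N_{>0}$ onto $\R^N$. We can therefore regard the left-hand side of \eqref{eq:euler} as a smooth map $\mathcal A(\mu)$ from $\{\mu\in C^{2,1/2}(\overline\Omega)^N:\partial_n\mu=0\}$ to $C^{0,1/2}(\overline\Omega)^N$. Suppose that $\mathcal A(\mu)=\hat u\in\mathcal K$.

\emph{Step 1: a priori bounds.} Let $u_i$ attain a maximum larger than $2B$ at $x$. By \eqref{eq:sat}, $u_i\nabla\mu_i=\nabla P_i^\delta+u_i\nabla\Phi_i$ near $x$. If $x\in\partial\Omega$, the boundary condition gives $\partial_nu_i(x)\le0$. So in all cases $\nabla u_i(x)=0$ and $\nabla^2u_i(x)\le0$. Then \eqref{eq:euler} yields $(1-\tau dM)u_i(x)\le\hat u_i(x)$. This proves \eqref{eq:max}, and also $u_i\le\bar B$.

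Similarly, $u_i\ge\hat u_i$ at a minimum point of $\mu_i$. This bounds $\mu_i$ from below, and hence $u_i$ away from zero, in terms of $\Omega$, $\delta$ and $\min\hat u_i$. Each $\mu_i$ thus solves a scalar, uniformly elliptic Neumann problem with bounded right-hand side. The De Giorgi--Nash estimate bounds $\mu$, and so $u$, in a H\"older norm. Schauder estimates then bound $\mu$ in $C^{2,1/2}$; see \cite{Li}. Applied to differences, they show that $\mathcal A\colon\mathcal A^{-1}(\mathcal K)\to\mathcal K$ is proper.

\emph{Step 2: the linearized problem.} Suppose that $w-\tau\mathcal Lw=\hat w$, $\partial_n\dot\mu=0$ and $\int\hat w_i=0$. Then $\int w_i=0$, and we define $\phi$ by \eqref{eq:phi}. Since $\hat u=u-\tau\mathcal N(u)$, concavity gives
\[
\omega_i(\hat u)\le\omega_i(u)-\tau\,\dff\omega_i(u)\cdot\mathcal N(u).
\]
Using $\phi$ as a competitor in \eqref{eq:norm}, we obtain
\[
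\|\hat w\|_{\hat u}^2\ge\sum_i\int\big(2\phi_i\hat w_i-\omega_i(\hat u)|\nabla\phi_i|^2\big)\dd x\ge\|w\|_u^2+2\tau\cQ .
\]
Now \eqref{eq:core} gives \eqref{eq:onestep}. In particular, $\dff\mathcal A(\mu)$ is injective. Its principal part is $\dot\mu_i\mapsto-\tau u_i\Delta\dot\mu_i$, so it is Fredholm of index zero and hence invertible.

\emph{Step 3: conclusion.} The set $\mathcal A^{-1}(\mathcal K)$ contains all sufficiently negative constants. On this set, $\mathcal A$ is a proper local diffeomorphism, and therefore a covering of the convex set $\mathcal K$. It thus has a global $C^1$-section, which defines $\mathcal J$.
\end{proof}

\begin{lemma}\label{lem:lip}
Let $\nu^0,\nu^1$ be tuples of positive Lipschitz probability densities on $\overline\Omega$, bounded by $b\ge2B$. If $be^{2dMl\tau}<\bar B/2$, then
\[
\wass(\mathcal J^l\nu^0,\mathcal J^l\nu^1)\le(1+K_0\eps)(1+2\tau\lambda)^{-l/2}\,\wass(\nu^0,\nu^1).
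\]
\end{lemma}

\begin{proof}
Let $(\nu^\theta)_{\theta\in[0,1]}$ be the geodesic between the two data, and let $\mathsf P_s$ be the Neumann heat semigroup on $\Omega$. For $s>0$, the curve $\hat u^\theta=\mathsf P_s\nu^\theta$ is $C^1$ with values in $\mathcal K$, and it is bounded by $b$. Since $\Omega$ is convex, $|\nabla\mathsf P_s\phi|^2\le\mathsf P_s|\nabla\phi|^2$. By duality, this gives $\|\partial_\theta\hat u^\theta\|_{\hat u^\theta,0}\le\wass(\nu^0,\nu^1)$.

By \eqref{eq:max}, the curve $u^\theta=\mathcal J^l\hat u^\theta$ is well defined. From \eqref{eq:onestep} and \eqref{eq:equiv},
\[
\|\partial_\theta u^\theta\|_{u^\theta,0}\le\|\partial_\theta u^\theta\|_{u^\theta}\le(1+2\tau\lambda)^{-l/2}(1+K_0\eps)\,\wass(\nu^0,\nu^1).
\]
Integration in $\theta$ bounds $\wass(u^0,u^1)$. Finally let $s\downarrow0$. The Lipschitz data converge in $C^{0,1/2}$, and $\mathcal J$ is continuous.
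\end{proof}

\subsection{Passage to the limit}
\begin{proof}[Proof of Proposition~\ref{prp:semigroup}]
For large $p\in\mathbb N$, take $\Omega=\ball_p$ and $\tau=\delta=1/p$, and mollify the $\Phi_i$ at scale $1/p$. Let $S_t^p=\mathcal J^{\lceil t/\tau\rceil}$. We say that $(\nu^p)$ \emph{approximates} $\nu\in\cD_s$ if the $\nu^p$ are tuples of positive Lipschitz probability densities on $\overline\ball_p$, with $\wass(\nu^p,\nu)\to0$ and $\limsup_p\max\nu^p_i\le2Be^{2dMs}$. Every $\nu\in\cD_s$ has such approximations. For large $p$, the iterates $u^l=\mathcal J^l\nu^p$ are defined up to time $1-s$, by \eqref{eq:max}.

\emph{Estimates.} Let $\Pi=u\cdot\dff H^\delta-H^\delta$. Then $0\le\Pi\le C\sum_iu_i$ and $\nabla\Pi=\sum_iu_i\nabla\partial_iH^\delta$. Sum \eqref{eq:euler} over $i$, and test with $\psi=1+|x|^2$ or $\psi=1+|x|^4$. The boundary term has a favourable sign, so
\[
\sum_i\int\psi\,(u_i^l-u_i^{l-1})\dd x\le C\tau\sum_i\int\psi\,u_i^l\dd x .
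\]
Thus bounds on second and fourth moments propagate. Next, test \eqref{eq:euler} with $\mu_i$ and with $\log u_i$. Use the convexity of $H^\delta$ and of $r\log r$, as well as \eqref{eq:convex} and $\partial_n\Phi_i\ge0$. This gives
\begin{equation}\label{eq:apriori}
\tau\sum_l\sum_i\int\big(u_i^l|\nabla\mu_i^l|^2+F_i''(u_i^l)|\nabla u_i^l|^2\big)\dd x\le C',
\end{equation}
where $C'$ depends additionally on the second moments of $\nu^p$. The first term bounds the $L^1$-Wasserstein distance between $u^l$ and $u^{l'}$ by a multiple of $(|l-l'|\tau)^{1/2}$. The second bounds $\nabla F_i'(u_i)$, and hence $\nabla P_i(u_i)$, in $L^2$.

\emph{Convergence.} If $\nu$ has compact support, we can choose approximations with bounded fourth moments. By the Arzel\`a--Ascoli theorem, a subsequence of $S^p_t\nu^p$ then converges in $\wass$, uniformly in $t$, to a continuous curve. A diagonal argument gives one subsequence that works for a countable family of compactly supported data which is dense in each $\cD_s$ with rational $s$. By Lemma~\ref{lem:lip}, along this subsequence $S^p_t\nu^p$ converges uniformly in $t$ for every $\nu\in\cD_s$ and every approximation. The limit $S_t\nu$ does not depend on the approximation, and it satisfies (3). By \eqref{eq:max}, $S_t\nu\in\cD_{s+t}$. Since $S^p_{t'}\nu^p$ approximates $S_{t'}\nu$, we also get (2).

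It remains to prove (1). By \eqref{eq:apriori} and the Aubin--Lions lemma in the form of \cite[Theorem~2]{RS}, the densities converge locally in measure in space-time. So $c_{ij}$ converges boundedly in measure, and $\nabla P_j$ converges weakly in $L^2$. The additional flux $\delta\nabla u_i$ tends to zero in distributions. Hence the discrete fluxes converge to \eqref{eq:flux}.
\end{proof}

\section{Uniqueness and convergence to equilibrium}\label{sct:unique}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$ be a weak solution bounded by $B$, and assume first that $T\le1$. We claim that $u(T)=S_Tu(0)$. The function
\[
\psi(t)=\wass\big(S_{T-t}u(t),S_Tu(0)\big)
\]
is continuous on $[0,T]$, and $\psi(0)=0$. By (2) and (3) in Proposition~\ref{prp:semigroup},
\[
|\psi(t+s)-\psi(t)|\le\wass\big(S_{T-t-s}u(t+s),S_{T-t-s}S_su(t)\big)\le2\,\wass\big(u(t+s),S_su(t)\big).
\]
For a.e.\ $t$, Lemma~\ref{lem:energy} gives $F_i'(u_i(t))\in H^1$. So Lemma~\ref{lem:tangent} applies to the two solutions $s\mapsto u(t+s)$ and $s\mapsto S_su(t)$. Hence $(\psi(t+s)-\psi(t))/s\to0$ for a.e.\ $t$. By \eqref{eq:dom}, these quotients have an integrable majorant. Dominated convergence yields
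\[
\psi(T)-\psi(0)=\lim_{s\downarrow0}\int_0^{T-s}\frac{\psi(t+s)-\psi(t)}s\dd t=0 .
\]
This proves the claim. Therefore any two weak solutions bounded by $B$ satisfy estimate (3) of Proposition~\ref{prp:semigroup} on every time interval of length at most one. Iteration produces the factor
\[
(1+K_0\eps)^{\lceil t\rceil}e^{-\lambda t}\le(1+K_0\eps)\,e^{-(\Lambda-2K_0\eps)t}.
\]
This is \eqref{eq:main} with $K=2K_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \eqref{eq:energy}, the second moments of $u(t)$ are bounded. Applying \eqref{eq:main} to $u$ and $u(\cdot+s)$ shows that $u(t)$ is Cauchy as $t\to\infty$. Its limit $\bar u$ is bounded by $B$. For $s\le1$ we have $S_s\bar u=\lim_tS_su(t)=\lim_tu(t+s)=\bar u$, so $\bar u$ is stationary. Its uniqueness and the first bound follow from \eqref{eq:main}.

The velocity $v_i$ is the gradient of an $H^1$-function plus $-\nabla\Phi_i$, and $u_i$ is bounded. So the metric speed of $u$ equals $\dss(u)^{1/2}$ a.e. Apply \eqref{eq:main} to $u$ and $u(\cdot+r)$ on $[s,t]$, divide by $r$ and let $r\downarrow0$. This gives the second bound.
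\end{proof}

\begin{remark}\label{rmk:prefactor}
In the setting of Theorem~\ref{thm:exist}, let $N=2$, $\eps>0$, and $h_{12}\not\equiv0$ on $(0,B_0)^2$. Then no estimate $\wass(u(t),\tilde u(t))\le e^{-\lambda' t}\wass(u(0),\tilde u(0))$ holds for all these solutions, for any $\lambda'\in\R$.

Indeed, let $\nu$ be smooth and compactly supported. Let $\nu^s$ arise from $\nu$ by translating the first component by $s>0$ in the $x_1$-direction, and put $e(s)=\nrg(\nu^s)$. By \eqref{eq:tangent}, the centres of mass of the first components of the two solutions differ in that direction by $s-t(e'(s)-e'(0))+o(t)$. This is a lower bound for their distance. The estimate would thus force $e''(0)\ge\lambda'$, contradicting the construction in \cite[Proposition~2.4]{BMZ}.
\end{remark}

\section{Existence of bounded solutions}\label{sct:existence}

We now prove Theorem~\ref{thm:exist}, and $h$ denotes the original coupling again. In both cases, uniqueness follows from Theorem~\ref{thm:main}.

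\subsection{Proof in case (a)}
Let $u$ be any bounded weak solution with datum bounded by $B_0$, and let $z=(u_i-B_0)_+$. On $\{z>0\}$ the coefficients $c_{ij}$ vanish, and McCann's condition gives $P_i'\ge P_i(B_0)/B_0$. Test the equation with $z^{p-1}$, where $p\ge2$. Using $\Delta\Phi_i\le dM$ and $\int z\le1$, we get
\[
\frac{\mathrm d}{\mathrm dt}\int z^p\dd x+c\int|\nabla z^{p/2}|^2\dd x\le Cp\Big(1+\int z^p\dd x\Big),
\]
where $c$ and $C$ depend only on $B_0,d,M$ and $F_i$. The Moser--Alikakos iteration \cite{Al} yields $u_i\le B$, with $B\geq B_0$ independent of $u$, $\eps$ and time.

Truncation at this level $B$ leaves $h$ unchanged. So Proposition~\ref{prp:semigroup} provides a bounded solution on $[0,1]$, which is then bounded by $B$. Repeating this on successive unit intervals gives a global solution. \qed

\subsection{Proof in case (b)}
Here we treat the coupling as a small drift in scalar equations. We use two known interior estimates on the cylinder $\ball_1\times(-1,0]$. Both conclusions refer to $\ball_{1/2}\times[-\frac14,0]$.
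\begin{enumerate}
\item[(R1)] Let $0\le\rho\le1$ be a weak solution of $\partial_t\rho=\gamma\Delta\rho^m+\dv(\rho\beta)$, with $\gamma>0$ and $|\beta|\le L$. Then $\rho$ is H\"older continuous for the parabolic distance. The exponent depends only on $d,m$, and the norm only on $d,m,\gamma,L$ \cite{DF,KZ}.
\item[(R2)] Let $\partial_t\rho=\dv(\kappa\nabla\rho+f)$ with $\kappa\ge c>0$ and $\kappa,f\in L^\infty_tC^{0,\alpha}_x$. Then $\nabla\rho$ is bounded in $L^\infty_tC_x^{0,\alpha}$, in terms of these data and $\sup|\rho|$ \cite{DZ}.
\end{enumerate}
Let $\alpha\in(0,1)$ be an exponent for which (R1) holds for all $m_i$. Put $\ell(t)=\min\{\sqrt t,1\}$ and
\[
\|q\|_T=\operatorname*{ess\,sup}_{0<t\le T}\big(\ell(t)\|q(t)\|_{L^\infty}+\ell(t)^{1+\alpha}[q(t)]_{C^{0,\alpha}}\big).
\]

\begin{lemma}\label{lem:scalar}
There is $k=k(d,m_1,\dots,m_N)\geq\max_im_i$ with the following property. Let $m=m_i$, $\Phi=\Phi_i$, and let $\rho$ be a bounded weak solution of unit mass to
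\begin{equation}\label{eq:scalar}
\partial_t\rho=\gamma\Delta\rho^m+\dv\big(\rho(\nabla\Phi+q)\big)\quad\text{on }(0,T]\times\R^d,
\end{equation}
with $\rho(0)\le B_0$ and $\|q\|_T\le1$. Then
\[
\rho\le B,\qquad\ell(t)^\alpha[\rho(t)]_{C^{0,\alpha}}\le C,\qquad\|\rho^k\nabla\rho\|_T\le C,
\]
with $B$ and $C$ independent of $\rho$, $q$ and $T$.
\end{lemma}

\begin{proof}
Given $(x_0,t_0)$, let $\ell=\ell(t_0)$, and let $X$ solve $X'=-\nabla\Phi(X)$ with $X(t_0)=x_0$. In the variable $y=x-X(t)$, the drift becomes $\nabla\Phi(X+y)-\nabla\Phi(X)+q$. Its first part is $M$-Lipschitz and vanishes at $y=0$.

\emph{The bound on $\rho$.} Let $\Sigma=\sup\rho$. We may assume $\Sigma\ge1$. Choose $(x_0,t_0)$ with $\rho(x_0,t_0)>\frac34\Sigma$, and let $r=\ell\,\Sigma^{(m-1)/2}\ge\ell$. Rescale $\rho$ by $\Sigma$, $y$ by $r$, and $t-t_0$ by $\ell^2/2$. The resulting drift is bounded on the unit cylinder, independently of $\Sigma$. So (R1) gives
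\[
\int_{|y|<r}\rho(t_0)\dd y\ge c\,\Sigma r^d .
\]
If $t_0\ge1$, then $r\ge1$, and unit mass implies $\Sigma\le C$. If $t_0<1$, test with $\zeta=(1+|y|^2/r^2)^{-d}$:
\[
\frac{\mathrm d}{\mathrm dt}\int\rho\,\zeta\dd y\le C\Big(\frac{\Sigma^{m-1}}{r^2}+\frac1{r\sqrt t}+1\Big)\int\rho\,\zeta\dd y .
\]
The bracket has integral at most $4$ over $(0,t_0)$. Hence $\int\rho(t_0)\zeta\le CB_0r^d$, and $\Sigma\le CB_0$.

\emph{The remaining bounds.} Now let $(x_0,t_0)$ be arbitrary, and rescale $y$ by $\ell$ and $t-t_0$ by $\ell^2/2$. The drift is then locally bounded in $L^\infty_tC_y^{0,\alpha}$, and (R1) gives the H\"older bound.

In these variables, consider a point at the final time where $\rho=s>0$. Let $\vartheta=\max\{1/\alpha,(m-1)/2\}$, and put $r_1=cs^\vartheta$ and $r_2=r_1s^{(m-1)/2}$, with $c$ small. By the H\"older bound, $s/2\le\rho\le2s$ on the backward cylinder of radius $r_2$ and duration $r_1^2$ at that point. Rescale this cylinder to unit size, and $\rho$ by $s$. The equation becomes uniformly parabolic, and its coefficient and drift are bounded in $L^\infty_tC_y^{0,\alpha}$. By (R2), on the ball of radius $r_2/2$,
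\[
|\nabla\rho|\le Cs/r_2,\qquad[\nabla\rho]_{C^{0,\alpha}}\le Cs/r_2^{1+\alpha}.
\]
If $k\ge2\vartheta+m$, then on this ball $|\rho^k\nabla\rho|\le Cr_2^\alpha$ and $[\rho^k\nabla\rho]_{C^{0,\alpha}}\le C$.

To compare two points, apply this at the one where $\rho$ is larger. Use the second bound if their distance is below $r_2/2$, and the first bound at both points otherwise. Thus $\rho^k\nabla\rho$, extended by zero to $\{\rho=0\}$, is bounded in $C^{0,\alpha}$. Scaling back proves the lemma.
\end{proof}

Fix $\sigma\in(0,1)$ and a standard mollifier $\varphi_\sigma$ on $\R^d$. Let $u_i^\sigma$ solve \eqref{eq:scalar} with $\gamma\rho^m=P_i(\rho)$, with $\Phi=\Phi_i$, and with the delayed drift
\[
q_i(t)=0\quad(t<2\sigma),\qquad q_i(t)=\eps\,\varphi_\sigma*\nabla\partial_ih\big(u^\sigma(t-\sigma)\big)\quad(t\ge2\sigma).
\]
On each successive time interval of length $\sigma$, this is a scalar porous medium equation with a given Lipschitz drift, so it has a bounded weak solution.

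Suppose that $\|q_j\|_T\le1$ for all $j$. Write
\[
\nabla\partial_ih(u^\sigma)=\sum_j\big(u_j^{-k}h_{ij}\big)(u^\sigma)\,(u_j^\sigma)^k\nabla u_j^\sigma .
\]
Lemma~\ref{lem:scalar} and assumption (b) give $\|\nabla\partial_ih(u^\sigma)\|_T\le C$. Since $\ell(t)\le\sqrt2\,\ell(t-\sigma)$ for $t\ge2\sigma$, it follows that $\|q_i\|_{T+\sigma}\le C\eps\le1$ for small $\bar\eps$. By induction, the conclusions of Lemma~\ref{lem:scalar} hold for all times, uniformly in $\sigma$.

Finally, let $\sigma\downarrow0$. By (R1), a subsequence of $u^\sigma$ converges locally uniformly on $\{t>0\}$ to some $u$ bounded by $B$. The drifts $q_i$ converge weakly-$*$ there to $\eps\nabla\partial_ih(u)$. We have $|q_i|\le1/\ell(t)$, which is locally integrable on $[0,\infty)$. So $u^\sigma$ is weakly equicontinuous up to $t=0$. Testing with $(|x|-L)_+^2$ for $L=0$ and for large $L$ shows that the second moments are bounded and equi-integrable on bounded time intervals. Hence $u$ is $\wass$-continuous and attains the datum. Testing with $P_i(u_i^\sigma)$ bounds $\nabla P_i(u^\sigma_i)$ in $L^2((t_0,T)\times\R^d)$ for each $t_0>0$. Since $k\geq m_j$, the function $\partial_ih$ is $C^1$ in the variables $P_j(u_j)$, so the limiting flux is \eqref{eq:flux}. Thus $u$ is a global weak solution bounded by $B$. \qed

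\end{document}
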